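\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A necessary and sufficient condition for the stability of quasilinear parabolic equations with measure data, for every $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded cylinder $Q=\Omega\times(0,T)$, $\Omega\subset\R^N$, we consider the Cauchy--Dirichlet problem for $u_t-\dv A(x,t,\nabla u)=\mu$, whose model is
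\[
u_t-\Delta_pu=\mu,
\]
with a bounded measure $\mu$. We extend the stability theorem of Bidaut-V\'eron and Nguyen for renormalized solutions from $p>2-1/(N+1)$ to every $p>1$, and we weaken the convergence required of the data. If $\mu_n^\pm$ converge narrowly to $\mu^\pm$, stability holds if and only if the spatial projections of $|\mu_n|$ satisfy an explicit condition on their Wolff potentials. This condition is automatic exactly when $p>2N/(N+1)$. The operator is only measurable in $(x,t)$.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^N$ is a bounded domain, $Q=\Omega\times(0,T)$ and $p>1$. Given a bounded Radon measure $\mu\in\M_b(Q)$ and $u_0\in L^1(\Omega)$, we consider
\begin{equation}\label{pb}
\begin{cases}
u_t-\dv A(x,t,\nabla u)=\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The Carath\'eodory function $A$ satisfies, with $\Lambda_1,\Lambda_2>0$ and $0\le a\in L^{p'}(Q)$,
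\begin{gather}
A(x,t,\xi)\cdot\xi\ge\Lambda_1|\xi|^p,\qquad |A(x,t,\xi)|\le a(x,t)+\Lambda_2|\xi|^{p-1},\label{A1}\\
(A(x,t,\xi)-A(x,t,\zeta))\cdot(\xi-\zeta)>0\qquad\text{for }\xi\ne\zeta.\label{A2}
\end{gather}

In the elliptic case, renormalized solutions and their stability are due to Dal Maso, Murat, Orsina and Prignet \cite{DMOP}. For nonnegative measures, weak convergence of the data is enough \cite{TW,KKT}. Recently, uniqueness and weak stability for signed measures were obtained in \cite{DKM}, for $p>2$ and strongly monotone, asymptotically homogeneous operators.

For problem \eqref{pb}, distributional solutions were built in \cite{BG,BDGO} when $p>p_1:=2-1/(N+1)$. The renormalized theory uses the parabolic $p$-capacity of \cite{DPP}. A measure is \emph{diffuse} if it vanishes on the sets of zero capacity, and \emph{singular} if it is concentrated on one of them. We write $\mu=\mu_d+\mu_s$ for the corresponding splitting. By \cite{DPP},
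\begin{equation}\label{dec}
\mu_d=f-\dv g+h_t,\qquad f\in L^1(Q),\quad g\in L^{p'}(Q)^N,\quad h\in X,
\end{equation}
where $X=L^p(0,T;W_0^{1,p}(\Omega))$. All such decompositions are understood against test functions in $C_c^\infty(\Omega\times[0,T))$. Diffuse data are treated in \cite{DPP,PPP} for all $p>1$. For general data and $p>p_1$, Petitta \cite{Pe} proved the existence of renormalized solutions, or \emph{R-solutions} (Definition \ref{def}). Another formulation, for nonnegative data, is studied in \cite{PP}; the construction there uses the compactness in $L^1(Q)$ of the approximate solutions.

The closest earlier result is the stability theorem of Bidaut-V\'eron and Nguyen \cite[Theorem 1.1]{BVN}. It assumes that $p>p_1$, that the diffuse part of $\mu$ is approximated through a decomposition \eqref{dec}, and that $\mu_s^\pm$ are approximated narrowly by measures having bounded decompositions with no time derivative. We remove these three restrictions.

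Below the exponent
\[
p_*=\frac{2N}{N+1}<p_1
\]
a new phenomenon appears: the solutions can concentrate, so that part of the data is lost in the limit. To say when this happens, set $q=1/(p-1)$ and recall the truncated Wolff potential of a measure $\lambda\ge0$ on $\R^N$,
\[
\W^R[\lambda](x)=\int_0^R\Big(\frac{\lambda(B_r(x))}{r^{N-p}}\Big)^q\,\frac{dr}{r}.
\]
The \emph{projection} of $\nu\in\M_b^+(Q)$ is the measure $\bar\nu(E)=\nu((E\cap\Omega)\times(0,T))$. A bounded sequence $\{\nu_n\}\subset\M_b^+(Q)$ satisfies \emph{condition} (C) if, for every $\eps>0$, there are measures $0\le\lambda_n\le\bar\nu_n$ such that
\begin{equation}\tag{C}
\limsup_{n\to\infty}\,(\bar\nu_n-\lambda_n)(\Omega)\le\eps,\qquad
\lim_{R\to0}\,\sup_n\,\|\W^R[\lambda_n]\|_{L^1(\R^N)}=0 .
\end{equation}
\emph{If $p>p_*$, every bounded sequence satisfies} (C). Indeed, $\int\bar\nu_n(B_r(x))^qdx\le Cr^{N\min(1,q)}$ for $r\le1$, and $N\min(1,q)>(N-p)q$.

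Narrow convergence means convergence against bounded continuous functions on $Q$. Our main result is the following.

\begin{theorem}\label{main}
Let $p>1$ and assume \eqref{A1}, \eqref{A2}. Let $u_{0,n}\to u_0$ in $L^1(\Omega)$, and let $\mu_n,\mu\in\M_b(Q)$ be of the form
\[
\mu_n=f_n-\dv g_n+(h_n)_t+\rho_n-\eta_n,\qquad \mu=f-\dv g+h_t+\rho-\eta,
\]
where $f_n\to f$ weakly in $L^1(Q)$, $g_n\to g$ in $L^{p'}(Q)^N$, $h_n\to h$ in $X$, and $\rho_n\to\rho$, $\eta_n\to\eta$ narrowly in $\M_b^+(Q)$. Let $u_n$ be any R-solution with data $(\mu_n,u_{0,n})$.

\smallskip\noindent
{\rm(i)} Assume that $\rho_s\perp\eta_s$ and that $\{\rho_n+\eta_n\}$ satisfies {\rm(C)}. Then a subsequence of $\{u_n\}$ converges in $L^1(Q)$ and a.e.\ to an R-solution $u$ of \eqref{pb}, and $\nabla u_n\to\nabla u$ a.e.

\smallskip\noindent
{\rm(ii)} If in addition $\rho$ and $\eta$ are singular, then $T_k(u_n-h_n)\to T_k(u-h)$ strongly in $X$ for every $k>0$, where $T_k$ is the truncation at levels $\pm k$.

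\smallskip\noindent
{\rm(iii)} Conversely, assume that $\rho\perp\eta$ and that the limit of every a.e.\ convergent subsequence of $\{u_n\}$ is a weak solution of \eqref{pb}. Then $\{\rho_n+\eta_n\}$ satisfies {\rm(C)}.
\end{theorem}

The theorem of \cite{BVN} is contained in the case $p>p_1$, $\rho=\mu_s^+$, $\eta=\mu_s^-$. Taking $f_n=g_n=h_n=0$ instead gives a statement in which no decomposition appears.

\begin{corollary}\label{strict}
Let $p>1$, $u_{0,n}\to u_0$ in $L^1(\Omega)$ and $\mu_n^\pm\to\mu^\pm$ narrowly. Let $u_n$ be R-solutions with data $(\mu_n,u_{0,n})$. Then every subsequence of $\{u_n\}$ has a further subsequence converging a.e.\ to an R-solution of \eqref{pb} if and only if $\{|\mu_n|\}$ satisfies {\rm(C)}.
\end{corollary}

For $p\le p_*$, condition (C) restricts the approximation and not only its limit: stability can fail for smooth $\mu_n$ even though the limit problem is solvable (Remark \ref{fail}). For a constant sequence, (C) is a condition of Bessel capacity, and we obtain the following by-product.

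\begin{corollary}\label{exist}
If $p>p_*$, problem \eqref{pb} has an R-solution for all data. If $1<p\le p_*$, it has one if and only if $|\mu|(E\times(0,T))=0$ for every Borel set $E\subset\Omega$ of zero Bessel capacity $C_{p,1/(2-p)}$.
\end{corollary}

This is the analogue of Pierre's theorem for fast diffusion \cite{Pi}. The same capacity gives a sufficient condition for solving $-\Delta_pu+u=\lambda$ in \cite{BVNV}, and the loss of data in the limit is similar to the reduced limits of \cite{MP}.

One case is left open, that of a cancellation between $\rho_s$ and $\eta_s$. Under (C), our proof then gives a weak solution which satisfies part (i) of Definition \ref{def}, and part (ii) with two singular measures whose difference is $\mu_s$. We do not prove that these two measures are mutually singular.

Section \ref{s2} contains the estimates valid for arbitrary R-solutions. In Section \ref{s3} we show that limits in $L^1(Q)$ are R-solutions; the main point is that the energy at infinity of the limit is a singular measure. In Section \ref{s4} we relate (C) to compactness in $L^1(Q)$. This rests on a smoothing effect (Proposition \ref{smooth}), proved by following a concentration backwards in time while removing part of the initial mass at each step. Section \ref{s5} deals with approximations of measures.

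\section{Renormalized solutions of problem \eqref{pb}}\label{s2}

\subsection{Notation and definition}

Set $Q_0=\Omega\times[0,T)$ and $H_m(s)=\min\{1,(2-|s|/m)^+\}$. The primitive of a function $K$ on $\R$ vanishing at $0$ is denoted by $\overline K$. Functions are extended by $0$ outside $\Omega$. If $T_k(z)\in X$ for all $k$, then $\nabla z$ is defined by $\nabla T_k(z)=\chi_{|z|<k}\nabla z$, and $\nabla(z+h)=\nabla z+\nabla h$ for $h\in X$.

Let $z,F,f$ be integrable on $Q$, $z_0\in L^1(\Omega)$ and $\alpha\in\M_b(Q_0)$. We say that $(z,F)$ \emph{solves} $\mathcal P(z_0,f,\alpha)$ if
\[
-\int_\Omega z_0\varphi(0)-\int_Qz\varphi_t+\int_QF\cdot\nabla\varphi=\int_Qf\varphi+\int\varphi\,d\alpha\qquad\forall\varphi\in C_c^\infty(Q_0).
\]
A \emph{weak solution} of \eqref{pb} is a function $u$ such that $(u,A(x,t,\nabla u))$ solves $\mathcal P(u_0,0,\mu)$.

Let $\mathcal S$ be the set of $S\in C^{1,1}(\R)$ with $S(0)=0$ and $S''$ compactly supported, and let $\mathcal S_c$ consist of those for which $S'$ is compactly supported. To $(z,F,z_0,f)$ we associate
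\[
I(S,\varphi)=-\int_\Omega S(z_0)\varphi(0)+\int_Q\Big(-S(z)\varphi_t+S'(z)F\cdot\nabla\varphi+S''(z)F\cdot\nabla z\,\varphi-S'(z)f\varphi\Big).
\]

\begin{definition}\label{def}
A function $u$ is an \emph{R-solution} of \eqref{pb} if, for some decomposition \eqref{dec}, the function $U=u-h$ belongs to $L^\infty(0,T;L^1(\Omega))$, $T_k(U)\in X$ for all $k$, and:

\smallskip\noindent
{\rm(i)} the form $I$ associated with $(U,A(x,t,\nabla u)-g,u_0,f)$ vanishes on $\mathcal S_c\times C_c^\infty(Q_0)$;

\smallskip\noindent
{\rm(ii)} for every $\varphi\in C(\overline Q)$,
\[
\lim_{m\to\infty}\frac1m\int_{\{m\le\pm U<2m\}}\varphi\,A(x,t,\nabla u)\cdot\nabla U=\int_Q\varphi\,d\mu_s^\pm .
\]
\end{definition}

This is the definition of \cite{Pe,BVN}. The wider class of test functions used there is admissible by density and integration by parts \cite{DPP,DP}. The Sobolev regularity required there when $p>p_1$ follows from \eqref{marc} below.

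If $z=u-w$ and $F=A(x,t,\nabla u)-G$, with $w\in X$ and $G\in L^{p'}(Q)^N$, Young's inequality gives
\begin{equation}\label{str}
F\cdot\nabla z\ge c_0|\nabla z|^p-b,\qquad|F|^{p'}\le C_0|\nabla z|^p+b,
\end{equation}
where $b=C_0(a^{p'}+|G|^{p'}+|\nabla w|^p)$ and $c_0,C_0$ depend on $p,\Lambda_1,\Lambda_2$. We also recall a consequence of the Gagliardo--Nirenberg inequality (see \cite{BDGO,BVN}), valid for all $p>1$. If $\|z\|_{L^\infty(0,T;L^1)}\le M$ and $\int_Q|\nabla T_k(z)|^p\le Mk$ for $k\ge1$, then
\begin{equation}\label{marc}
|\{|z|>k\}|\le Ck^{-(p-1+\frac pN)},\qquad|\{|\nabla z|>k\}|\le Ck^{-(p-\frac N{N+1})}\qquad(k\ge1).
\end{equation}
In particular \eqref{str} then bounds $F$ in $L^s(Q)$ for some $s>1$.

By (ii), these estimates apply to the function $U$ of Definition \ref{def}. Hence $A(x,t,\nabla u)$ may be replaced in (ii) by $F=A(x,t,\nabla u)-g$. Taking $S=\overline{H_m}$ in (i), we see that $(U,F)$ solves $\mathcal P(u_0,f,\mu_s)$. Thus R-solutions are weak solutions.

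\subsection{An inequality for nonlinear test functions}

A pair $(S,\varphi)$ is \emph{admissible} if $S\in\mathcal S$, $\varphi\ge0$ is Lipschitz on $\overline Q$, $\varphi(T)=0$, and either $S'(0)=0$ or $\varphi\in C_c^\infty(Q_0)$. We shall prove that
\begin{equation}\label{key}
I(S,\varphi)\le(\sup S')\int\varphi\,d\alpha^+-(\inf S')\int\varphi\,d\alpha^-\qquad\text{for all admissible }(S,\varphi).
\end{equation}
Cutting off $\varphi$ in time yields the same inequality between a.e.\ two times, with the usual end terms. In particular the condition $\varphi(T)=0$ can be dropped when $S\ge0$.

We use two results of \cite{PPP}:
\begin{itemize}
\item[(D1)] A bounded measure of the form $f-\dv g+h_t$, with $f\in L^1$, $g\in L^{p'}$ and $h\in X\cap L^\infty(Q)$, is diffuse \cite[Proposition 3.1]{PPP}.
\item[(D2)] Every diffuse measure is a limit, in total variation, of measures of the form $w_t-\Delta_pw$ with $w\in X\cap L^\infty(Q)$ \cite[Theorem 1.1]{PPP}.
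\end{itemize}

\begin{lemma}\label{energy}
Let $z\in X$ and $F\in L^{p'}(Q)^N$ solve $\mathcal P(z_0,f,\alpha)$. Then \eqref{key} holds, and $\alpha$ is diffuse in $Q$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $S$ and $\varphi$ are smooth and that $\varphi$ vanishes near $t=T$. Fix $\zeta\in C_c^\infty(\Omega)$ and set $z=\zeta$, $F=0$, $f=0$ for $t<0$. Then $z_t-\dv F=f+\alpha+(z_0-\zeta)\otimes\delta_0$ in $\Omega\times(-\infty,T)$. Mollify this equation in time only. At a fixed time, test it with $S'(y_i)\varphi$, where $y_i\in C_c^\infty(\Omega)$ converges in $W^{1,p}_0(\Omega)$ to the mollified function. Bound the measure terms by means of $\sup S'$ and $\inf S'$, let $i\to\infty$, integrate in time, and remove the mollification. We obtain \eqref{key} up to an error $C\|z_0-\zeta\|_1$, and we let $\zeta\to z_0$.

By \eqref{key} for $\pm\overline{H_m}$, the distribution $I(\overline{H_m},\cdot)$ is a measure lying between $-\alpha^-$ and $\alpha^+$. It is diffuse by (D1), so it lies between $-(\alpha^-)_d$ and $(\alpha^+)_d$ in $Q$. It tends to $\alpha$ in the sense of distributions, since $F\cdot\nabla z\in L^1(Q)$. Hence $\alpha$ is diffuse.
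\end{proof}

The next lemma frees us from the particular decomposition attached to an R-solution.

\begin{lemma}\label{shift}
Let $u$ be an R-solution, $w\in X$ and $G\in L^{p'}(Q)^N$. Suppose that $z=u-w$ and $F=A(x,t,\nabla u)-G$ solve $\mathcal P(z_0,f,\alpha)$. Then $T_k(z)\in X$ for all $k$, and \eqref{key} holds.
\end{lemma}

\begin{proof}
Let $f^0,U^0,F^0$ be the objects attached to $u$ by Definition \ref{def}. Then $y=z-U^0\in X$ and $Y=F-F^0\in L^{p'}$ solve $\mathcal P(z_0-u_0,f-f^0,\alpha-\mu_s)$. By Lemma \ref{energy}, $\alpha-\mu_s$ is diffuse in $Q$, so that $\alpha^\pm=(\alpha-\mu_s)^\pm+\mu_s^\pm$.

For an integer $m$ and $l\in\{m,m+\frac1m,\dots,2m-\frac1m\}$, let $K_l$ be the even function equal to $1$ on $[0,l]$, to $0$ on $[l+\frac1m,\infty)$, and affine in between. The pair
\[
z_l=\overline{K_l}(U^0)+y,\qquad F_l=K_l(U^0)F^0+Y
\]
solves $\mathcal P(\overline{K_l}(u_0)+z_0-u_0,f,\alpha_l)$, where
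\[
\alpha_l=\alpha-\mu_s+(K_l(U^0)-1)f^0-K_l'(U^0)F^0\cdot\nabla U^0 .
\]
Apply Lemma \ref{energy} to this pair and average over the $m^2$ values of $l$. By Definition \ref{def}(ii) and \eqref{str}, the averages of $\alpha_l^\pm$ are bounded by measures converging to $\alpha^\pm$.

On $\{|U^0|\le l\}$ we have $(z_l,F_l)=(z,F)$. On the complement,
\[
|F_l||\nabla z_l|+|\nabla z_l|^p\le C|\nabla U^0|^p\chi_{\{l<|U^0|<l+1/m\}}+b'
\]
with a fixed $b'\in L^1(Q)$. The averaged integral of the right-hand side over this complement is $O(1/m)+o(1)$. Choosing first $S'=T_k$ and $\varphi=1$, and using \eqref{str}, we find for each $m$ some $l$ such that $T_k(z_l)$ is bounded in $X$ independently of $m$. Hence $T_k(z)\in X$. For a general admissible pair we can then let $m\to\infty$ by dominated convergence.
\end{proof}

\subsection{First properties}

From now on we keep the data of Theorem \ref{main}, without assuming (C) or any mutual singularity. Set $U_n=u_n-h_n$ and $F_n=A(x,t,\nabla u_n)-g_n$. This pair solves $\mathcal P(u_{0,n},f_n,\rho_n-\eta_n)$. It satisfies \eqref{key} by Lemma \ref{shift}, and \eqref{str} with functions $b_n$ converging in $L^1(Q)$ to some $b$. The choice $S'=T_k$ gives
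\begin{equation}\label{apriori}
\|U_n\|_{L^\infty(0,T;L^1)}\le M,\qquad\int_Q|\nabla T_k(U_n)|^p\le Mk\quad(k\ge1),
\end{equation}
with $M$ independent of $n$. The proof of gradient convergence below follows the method of \cite{BM,BDGO}.

\begin{proposition}\label{comp}
Along a subsequence, $U_n\to U$ a.e., where $U$ satisfies \eqref{apriori}. With $u=U+h$, $F=A(x,t,\nabla u)-g$ and $e=F\cdot\nabla U$, the following hold.

\smallskip\noindent
{\rm(a)} $\nabla U_n\to\nabla U$ a.e., and $F_n\to F$ in $L^1(Q)^N$.

\smallskip\noindent
{\rm(b)} For $S\in\mathcal S_c$, the form $I(S,\cdot)$ associated with $(U,F,u_0,f)$ is a bounded measure $\sigma_S$ on $Q_0$, diffuse in $Q$. Moreover $\sup_{m\ge1}\|\sigma_{\overline{H_m}}\|<\infty$.

\smallskip\noindent
{\rm(c)} $U_n^\pm\to U^\pm+\varpi^\pm$ weakly as measures on $\overline Q$, with $\varpi^\pm\ge0$. For $0\le\varphi\in C^1(\overline Q)$,
\begin{equation}\label{high}
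0\le\limsup_{m\to\infty}\frac1m\int_{\{m\le U<2m\}}\varphi e\le\int\varphi\,d\rho+\int\varphi_t\,d\varpi^+,
\end{equation}
and the same holds with $-U,\eta,\varpi^-$ in place of $U,\rho,\varpi^+$.
\end{proposition}

\begin{proof}
Let $S\in\mathcal S_c$. By \eqref{key} for $\pm S$ and \eqref{apriori}, the pair $(S(U_n),S'(U_n)F_n)$ is bounded in $X\times L^{p'}$ and solves $\mathcal P(S(u_{0,n}),0,\alpha_n)$ with $\{\alpha_n\}$ bounded in $\M_b(Q_0)$. For $S=\overline{H_m}$ the bound on $\alpha_n$ is uniform in $m$. By \cite{Si}, $\{S(U_n)\}$ is relatively compact in $L^1(Q)$. Hence a subsequence of $\{U_n\}$ converges a.e., and $S(U)$ solves an equation of the same type with some flux $G_S\in L^{p'}$.

(a) Take $S=\overline{H_m}$, $z_n=U_n-S(U)$ and $z=U-S(U)$. Lemma \ref{shift}, applied to $z_n$ with the test function $T_\eps(z_n)$, gives $\int_Q(F_n-G_S)\cdot\nabla T_\eps(z_n)\le C\eps$. Now $T_\eps(z_n)\to T_\eps(z)$ weakly in $X$, $T_\eps(z)\to0$ in $X$ as $\eps\to0$, and $A(x,t,\nabla S(U)+\nabla h_n)$ converges in $L^{p'}$. Therefore
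\[
\lim_{\eps\to0}\limsup_{n\to\infty}\int_{\{|z_n|<\eps\}}\big(A(x,t,\nabla u_n)-A(x,t,\nabla S(U)+\nabla h_n)\big)\cdot\nabla z_n=0 .
\]
The integrand is nonnegative, and $z_n\to0$ a.e.\ on $\{|U|\le m\}$. So the integrand tends to $0$ in measure on that set. By \eqref{A1} and \eqref{A2}, a subsequence of $\nabla U_n$ converges there a.e.\ to $\nabla U$. A diagonal argument and Vitali's theorem give (a).

(b) By (a), $G_S=S'(U)F$. The claims follow from the bounds on $\alpha_n$, \eqref{apriori} and (D1).

(c) Use \eqref{key} with $S'(s)=T_1((s-m)^+/m)$. Since $S(s)-s^+$ is bounded, $S(U_n)\to S(U)+\varpi^+$ weakly. Let $n\to\infty$, using Fatou's lemma in the term containing $S''$, and then let $m\to\infty$.
\end{proof}

\section{The convergence theorem}\label{s3}

In this section we prove the following, for every $p>1$.

\begin{proposition}\label{ident}
Assume that $\rho_s\perp\eta_s$ and that $U_n\to U$ in $L^1(Q)$ in Proposition \ref{comp}. Then $u$ is an R-solution of \eqref{pb}. If $\rho$ and $\eta$ are singular, then $T_k(U_n)\to T_k(U)$ in $X$.
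\end{proposition}

\subsection{Scheme of the proof}

Add a decomposition of $\rho_d-\eta_d$ to $(f_n,g_n,h_n)$, and replace $(\rho_n,\eta_n)$ by $(\rho_n+\eta_d,\eta_n+\rho_d)$. This changes neither $\mu_n$, $u_n$, nor $\rho_s,\eta_s$. We may thus assume that $\rho-\eta=\rho_s-\eta_s$. By Lemma \ref{energy} applied to $(h,g)$, the measure $f-\dv g+h_t$ is diffuse. It is therefore $\mu_d$, and $\mu_s^+=\rho_s$, $\mu_s^-=\eta_s$. The pair $(U,F)$ solves $\mathcal P(u_0,f,\mu_s)$.

We must prove that $\sigma_S=0$ and identify the energy at infinity. The function $\overline{H_m}(U)$ solves an equation with integrable part $H_m(U)f-H_m'(U)e$ and measure part $\sigma_{\overline{H_m}}$. So Lemma \ref{energy} gives
\begin{equation}\label{loc}
|\sigma_S|\le\|S'\|_\infty\,|\sigma_{\overline{H_m}}|\qquad\text{if }\operatorname{supp}S'\subset(-m,m).
\end{equation}
For $j\ge0$ set $k_j=2^j$, $\Theta_j(s)=T_1((s-k_j)^+/k_j)$, and define $S_j\in\mathcal S_c$ by $S_j'=\Theta_j-\Theta_{j+1}$. Apply \eqref{loc} to finite sums of the functions $S_j(s)$ and $S_j(-s)$ with arbitrary signs, and use Proposition \ref{comp}(b). It follows that
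\[
\sum_j\big(\|\sigma_{S_j}\|+\|\sigma_{S_j(-\,\cdot)}\|\big)<\infty .
\]
Hence $\sigma_{\overline{H_{k_j}}}$ converges in total variation to a measure $\sigma_\infty$ on $Q_0$, diffuse in $Q$.

Set $\ell_j^\pm=\Theta_j'(\pm U)e$ and $\sigma_j=\sigma_{S_j}+S_j'(U)f$. Then $\{\ell_j^\pm\}$ is bounded in $L^1(Q)$, $\ell_j^\pm\ge-b/k_j$, $\sum_j\|\sigma_j\|<\infty$, and
\begin{equation}\label{flux}
\ell_{j+1}^+-\ell_j^+=(S_j(U))_t-\dv(S_j'(U)F)-\sigma_j\qquad\text{in }\mathcal D'(Q).
\end{equation}
The right-hand sides are summable in $\mathcal D'(Q)$, because $U$ and $F$ are integrable. Together with \eqref{high}, where now $\varpi^\pm=0$, this shows that $\ell_j^\pm$ converge weakly on $\overline Q$ to measures
\[
0\le\ell^+\le\rho,\qquad0\le\ell^-\le\eta .
\]
Passing to the limit in $I(\overline{H_{k_j}},\cdot)$, we find
\begin{equation}\label{split}
\mu_s=\sigma_\infty+\ell^+-\ell^-\qquad\text{on }Q_0 .
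\end{equation}
The heart of the proof is the following lemma. For $p$-superharmonic functions, the corresponding fact is proved in \cite{KKT} by means of potential estimates.

\begin{lemma}\label{sing}
The measures $\ell^\pm$ are singular.
\end{lemma}

\subsection{The energy at infinity is singular}

\begin{proof}[Proof of Lemma \ref{sing}]
We treat $\ell^+$. Fix $\chi,\chi_1\in C_c^\infty(Q)$ with values in $[0,1]$, such that $\chi_1=1$ near $\operatorname{supp}\chi$. We shall split $\chi$ into a function almost unseen by $\ell^+$ and a function almost unseen by diffuse measures.

\emph{Step 1. The cut-off functions.} Let $y_j=\chi_1S_{j-1}(U)/k_j$, extended by $0$ to $\R^{N+1}$. Then $y_j\ge0$, and $y_j\ge1/4$ where $\chi_1=1$ and $U>k_j$. By \eqref{flux}, \eqref{apriori} and Poincar\'e's inequality, $(y_j)_t=\dv G_j+\varsigma_j$, where $\varsigma_j$ is a measure and
\begin{equation}\label{yj}
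\|y_j\|_1+\|\varsigma_j\|\le\frac C{k_j},\qquad\|\nabla y_j\|_p\le Ck_j^{-1/p'},\qquad\|G_j\|_{p'}\le Ck_j^{-1/p}.
\end{equation}
For small $\delta>0$, define the nonincreasing sequences
\[
r_j=\delta\min\{1,k_j^{(p-2)/p}\},\qquad\theta_j=r_j^pk_j^{2-p}=\delta^p\min\{1,k_j^{2-p}\}.
\]
Let $\phi_j$ be the kernel of integral $1$ proportional to $\exp(-\sqrt{1+|x/r_j|^2+(t/\theta_j)^2})$. Set
\[
\tilde\gamma_j=\phi_j*\big(\theta_j|\varsigma_j|+|\theta_jG_j/r_j|^{p'}\big),\qquad\gamma_j=\phi_j*y_j+\tilde\gamma_j .
\]
By \eqref{yj}, $\|\tilde\gamma_j\|_1\le C\theta_j/k_j$. Moreover $|\nabla\gamma_j|\le\gamma_j/r_j$ and $|(\gamma_j)_t|\le\gamma_j/\theta_j$, and likewise for $\tilde\gamma_j$. Take a smooth nonincreasing function $\Phi$ with $\Phi(0)=1$ and $\Phi=0$ on $[1,\infty)$. For large $J$ and $m\ge J$, put
\[
\eps_j=k_j^{-1/(2pp')},\qquad\Gamma_m=\sum_{j=J}^m\frac{\gamma_j}{\eps_j},\qquad\psi_m=\chi\,\Phi(\Gamma_m).
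\]
Then $\psi_{j+1}\le\psi_j$, $|\nabla\psi_j|\le C/r_j$ and $|(\psi_j)_t|\le C/\theta_j$. Here and below, $C$ does not depend on $J,\delta,j,m$.

\emph{Step 2. The integral $\int\psi_m\,d\ell^+$ is small.} Tile $\R^{N+1}$ by boxes $K\times I$, where $K$ is a cube of side $r_j$ and $|I|=\theta_j$. If such a box meets $\operatorname{supp}\psi_j$, then $\gamma_j\le\eps_j$ at one of its points. Testing the equation of $y_j$ with a cut-off of $K$ in $3K$, we get
\[
\esssup_{t\in I}\fint_Ky_j\le C\fint_{3K\times I}\big(y_j+\theta_j|\varsigma_j|+\theta_j|G_j|/r_j\big)\le C\eps_j^{1/p'}.
\]
For large $J$, the function $(y_j-1/8)^+$ thus vanishes on half of $K$, for a.e.\ $t\in I$. The Sobolev--Poincar\'e inequality with exponent $p(N+1)/N$ gives
\[
|\{U(t)>k_j\}\cap K|\le C\eps_j^{1/(p'(N+1))}\,r_j^p\int_K|\nabla y_j(t)|^p .
\]
Summing over the boxes, we obtain, for some $\kappa=\kappa(N,p)>0$,
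\[
k_j^{p-1}r_j^{-p}\,|\{U>k_j\}\cap\operatorname{supp}\psi_j|\le Ck_j^{-\kappa}.
\]
Now test \eqref{flux} with $\psi_j$. We have $0\le S_j(U)\le Ck_j\chi_{U>k_j}$, $k_j/\theta_j=k_j^{p-1}r_j^{-p}$ and $\|S_j'(U)F\|_{p'}^{p'}\le Ck_j$. Hence H\"older's inequality yields
\[
\int\psi_{j+1}\ell_{j+1}^+\le\int\psi_j\ell_{j+1}^++\frac{\|b\|_1}{k_j}\le\int\psi_j\ell_j^++Ck_j^{-\kappa/p}+\|\sigma_j\|+\frac{\|b\|_1}{k_j}.
\]
Next, test \eqref{flux} with the fixed function $\psi_m$ and sum over $j\ge m$:
\[
\Big|\int\psi_m\,d\ell^+-\int\psi_m\ell_m^+\Big|\le\frac C{\theta_m}\int_{\{U>k_m\}}U+\frac C{r_m}\int_{\{U>k_m\}}|F|+\sum_{j\ge m}\|\sigma_j\| .
\]
For fixed $\delta$, this tends to $0$ as $m\to\infty$. If $p\ge2$, then $r_m$ is constant and we use \eqref{marc}. If $p<2$, then $\theta_m$ is constant and
\[
\int_{\{U>k_m\}}|F|\le C\sum_{j\ge m}k_j^{1/p'}|\{U>k_j\}|^{1/p}\le Ck_m^{(p-2)/p}\Big(\int_{\{U>k_m\}}U\Big)^{1/p}.
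\]
Finally, as $\delta\to0$ we have $\phi_J*y_J\to y_J$ in $L^1$, so $\psi_J\to0$ in measure on $\{U>k_J\}$ and $\int\psi_J\ell_J^+\to0$. We can therefore choose $\delta=\delta(J)$, and then $m=m(J)$, so that $\int\psi_m\,d\ell^+\to0$ as $J\to\infty$.

\emph{Step 3. Conclusion.} On $\{\Gamma_m\le1\}$ we have $|\nabla\tilde\gamma_j|^p\le r_j^{-p}\tilde\gamma_j$ for $J\le j\le m$. Also $\|(\tilde\gamma_j)_t\|_1\le C/k_j$. By \eqref{yj}, we can write $(\Gamma_m)_t=\dv G+\varsigma$ with
\[
\|\Gamma_m\|_1+\|\nabla\Gamma_m\|_{L^p(\{\Gamma_m\le1\})}+\|G\|_{p'}+\|\varsigma\|_1\le C\sum_{j\ge J}\frac{k_j^{-1/p}+k_j^{-1/p'}}{\eps_j},
\]
and the right-hand side tends to $0$ as $J\to\infty$. Let $\xi=\chi-\psi_m$, which takes values in $[0,1]$. Then $\xi\to0$ in $X$. For $w\in X\cap L^\infty(Q)$,
\[
\int w\xi_t=\int w\chi_t(1-\Phi(\Gamma_m))+\int G\cdot\nabla\big(w\chi\Phi'(\Gamma_m)\big)-\int w\chi\Phi'(\Gamma_m)\varsigma\longrightarrow0 .
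\]
By (D2), $\int\xi\,d(\ell^+)_d\to0$. Together with Step 2, this gives $\int\chi\,d(\ell^+)_d=0$. Since $\chi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{ident}]
By Lemma \ref{sing} and \eqref{split}, the measure $\sigma_\infty$ is concentrated in $Q$ and is both diffuse and singular. So $\sigma_\infty=0$. Letting $m=k_j\to\infty$ in \eqref{loc}, we get $\sigma_S=0$ for all $S\in\mathcal S_c$, which is Definition \ref{def}(i).

Moreover $\ell^+\le\rho_s=\mu_s^+$, $\ell^-\le\eta_s=\mu_s^-$ and $\ell^+-\ell^-=\mu_s$. Hence $\ell^\pm=\mu_s^\pm$. Take $S'(s)=T_1((s-m)^+/m)-\Theta_j(s)$ in (i), and let $j\to\infty$ and then $m\to\infty$. We obtain Definition \ref{def}(ii), with the sign $+$, for $\varphi\in C_c^\infty(Q)$. By \eqref{high} no mass escapes to $\partial Q$, so it holds for $\varphi\in C(\overline Q)$. The other sign is symmetric, and $u$ is an R-solution.

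Now let $\rho=\mu_s^+$ and $\eta=\mu_s^-$. The functions $\overline{H_m}(U)$ belong to $C([0,T];L^1(\Omega))$ by \cite{Po}. Applying Lemma \ref{shift} to $U$ with $S'(s)=\Theta_j(s)-\Theta_j(-s)$, we get, for a.e.\ $\tau_0<\tau$,
\[
\int_\Omega S(U(\tau))\le\int_\Omega S(U(\tau_0))+(|f|+b+|\mu_s|)(\Omega\times[\tau_0,T)).
\]
Thus $U(\tau)$ is equi-integrable as $\tau\to T$, and it converges in $L^1(\Omega)$ to some $U(T)$. Lemma \ref{energy} applies to $\overline{H_m}(U)$ with $\alpha=0$, hence with equality. Taking $S'=T_k$ and letting $m\to\infty$, we find
\[
\int_\Omega\overline{T_k}(U(T))+\int_QF\cdot\nabla T_k(U)=\int_\Omega\overline{T_k}(u_0)+\int_QfT_k(U)+k|\mu_s|(Q).
\]
For $U_n$, \eqref{key} gives the corresponding inequality on $(0,\tau)$, with last term $k(\rho_n+\eta_n)(Q)$. In it we use $\overline{T_k}(s)\ge\zeta s-\zeta^2/2$, where $\zeta\in C_c^\infty(\Omega)$ and $|\zeta|\le k$. By the weak equations, $\int\zeta U_n(\tau)\to\int\zeta U(T)$ as $\tau\to T$ and then $n\to\infty$. Letting $\zeta\to T_k(U(T))$, we obtain
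\[
\limsup_{n\to\infty}\int_QF_n\cdot\nabla T_k(U_n)\le\int_QF\cdot\nabla T_k(U).
\]
The functions $F_n\cdot\nabla T_k(U_n)+b_n$ dominate $c_0|\nabla T_k(U_n)|^p$ and converge a.e.\ along subsequences. By the last inequality they converge in $L^1(Q)$. Vitali's theorem gives $T_k(U_n)\to T_k(U)$ in $X$.
\end{proof}

\section{Condition (C) and compactness in $L^1$}\label{s4}

Theorem \ref{main} is now reduced to the following statement.

\begin{proposition}\label{L1}
If $\{\rho_n+\eta_n\}$ satisfies {\rm(C)}, then $\{U_n\}$ is relatively compact in $L^1(Q)$. The converse holds if $\rho\perp\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) follow from Propositions \ref{comp}, \ref{L1} and \ref{ident}. For (iii), consider any subsequence as in Proposition \ref{comp}. Since $u$ is a weak solution, passing to the limit in the equation of $U_n$ gives $\varpi^+_t=\varpi^-_t$ in $\Omega\times(-\infty,T)$. By \eqref{high}, this distribution is bounded above both by $\rho$ and by $\eta$, so it is nonpositive. As $\varpi^\pm\ge0$ vanish for $t<0$, they vanish on $Q_0$. They do not charge $\{t=T\}$, by \eqref{apriori}. They do not charge the lateral boundary, by \eqref{high} with $\varphi=(T-t)\psi(x)$. Hence $U_n\to U$ in $L^1(Q)$, and Proposition \ref{L1} gives (C).
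\end{proof}

For $p>p_*$, condition (C) always holds, and $\{U_n\}$ is equi-integrable by \eqref{marc}, since $p-1+p/N>1$. \emph{In the rest of this section $1<p\le p_*$, so that $p<2\le N$ and $q>1$.}

\subsection{An energy estimate}

We use test functions of the type employed in \cite{DH,KM}. Fix $0<\beta\le1/N$ such that $\beta<p-1$ and $\gamma:=(1+\beta)(p-1)<1$. For $k>0$, let $w$ denote either $|z|/k$ or $1+|z|/k$, and set $Z=(w^{(p-1-\beta)/p}-1)^+$. Let $\Sigma_k$ be the even convex function with $\Sigma_k(0)=0$ and $|\Sigma_k'(z)|=(1-w^{-\beta})^+$. Then
\[
\Sigma_k''(z)|\nabla z|^p=ck^{p-1}|\nabla Z|^p,\qquad|\Sigma_k'|^p(\Sigma_k'')^{1-p}\le Ck^{p-1}Z^pw^{\beta p},\qquad Z^pw^{\beta p}\le w^\gamma .
\]
Assume \eqref{str} and \eqref{key}, and suppose that $k\ge1$ or $b=0$. By monotone convergence, \eqref{key} extends to $S=\Sigma_k$. For Lipschitz $\psi=\psi(x)\ge0$ and a.e.\ $\tau$, Young's inequality gives
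\begin{multline}\label{cacc}
\int\psi^p\Sigma_k(z(\tau))+ck^{p-1}\int_0^\tau\!\!\int\psi^p|\nabla Z|^p\\
\le\int\psi^p\Sigma_k(z_0)+Ck^{p-1}\int_0^\tau\!\!\int|\nabla\psi|^pZ^pw^{\beta p}+C\int_{Q_0}\psi^p\,d(|f|+b+|\alpha|).
\end{multline}

Let $D$ be a ball $B_r$ or an annulus $B_{2r}\setminus B_r$, and let $y\in W^{1,p}(D)$ vanish on half of $D$. Since $\beta N\le1$, the Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{sob}
\int_D|y|^p\le Cr^p\int_D|\nabla y|^p,\qquad\int_{D\cap\{w>1\}}|y|^pw^{\beta p}\le Cr^p\Big(\fint_Dw\Big)^{p/N}\int_D|\nabla y|^p .
\end{equation}

\subsection{A smoothing effect}

In this subsection $\tilde A$ satisfies \eqref{A1} and \eqref{A2} with $a=0$. For $0\le v_0\in L^\infty(\Omega)$, let $v\in X\cap C([0,T];L^2(\Omega))$ be the variational solution of $v_t=\dv\tilde A(x,t,\nabla v)$, $v(0)=v_0$; see \cite{Li}. Recall that $0\le v\le\|v_0\|_\infty$ and that $v_0\mapsto v(t)$ is a contraction in $L^1(\Omega)$. Constants depend only on $N,p$ and the structure constants of $\tilde A$. Set
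\[
\V^R[\lambda](x)=\int_0^R\Big[r^p\Big(\frac{\lambda(B_r(x))}{r^N}\Big)^{2-p}\Big]^q\,\frac{dr}r .
\]
The expression in brackets is the time needed to diffuse the mass $\lambda(B_r(x))$ over the distance $r$.

\begin{proposition}\label{smooth}
There is $C_1$ such that, if $\|v_0\|_1\le M$ and $t^q>C_1\sup_x\V^R[v_0](x)$, then
\[
\int_{B_r(x)}v(t)\le C_1M(r/R)^{N-1}\qquad\text{for all }x\in\R^N,\ r>0 .
\]
\end{proposition}

The \emph{height} of a ball $B$ of radius $r$ at time $t$ is $r\fint_Bv(t)$. We first show that a high ball is preceded by a higher one.

\begin{lemma}\label{step}
There is $L\ge1$ with the following property. Let $B_r(x)$ have height at least $\mathcal H>0$ at time $t>0$, and let $\theta=r^{2p-2}\mathcal H^{2-p}$. Assume that $t>L\theta$, or that $v_0=0$ in $B_{Lr}(x)$. Then some ball contained in $B_{Lr}(x)$ has height at least $4\mathcal H$ at some positive time in $[t-L\theta,t]$.
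\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $r=\mathcal H=\theta=1$. Suppose that the conclusion fails, with $L\ge128$. Take $k=1/4$ and $w=4v$. Then $\fint_Bw\le16/s$ for all balls $B\subset B_L$ of radius $s$, at all positive times in $[t-L,t]$. Let $\psi=(e^{-\eps|x|}-e^{-\eps L/2})^+$, and define the functions of time
\[
Y=\int\psi^p\Sigma_k(v),\qquad D=\int\psi^p|\nabla Z|^p,\qquad P=\int|\nabla\psi|^pZ^pw^{\beta p}.
\]
We have $|\nabla\psi|\le\eps(\psi+e^{-\eps L/2})\chi_{B_{L/2}}$, and $\psi Z$ vanishes on half of every ball of radius $32$. Covering $B_{L/2}$ by such balls with bounded overlap and using \eqref{sob}, we get
\[
P\le C\eps^p(D+P)+\delta_L,\qquad\delta_L=CL^Ne^{-\eps L/2}.
\]

For $l\ge1$, the function $\psi\,(w^{(p-1-\beta)/p}-l^{(p-1-\beta)/p})^+$ vanishes on half of every ball of radius $32/l$. Hence \eqref{sob} gives $\int(\psi Z)^p\le C(D+P)$ and $\int_{\{w>2l\}}\psi^p\le Cl^{-p}(D+P)$. The last bound is integrable in $l$. Since $\Sigma_k(v)\le C(Z^p+(w-2)^+)$, it follows that $Y\le C(D+P)$.

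Fix $\eps$ small. Then \eqref{cacc} gives
\[
Y(s_2)+c\int_{s_1}^{s_2}Y\le Y(s_1)+CL\delta_L\qquad\text{for }(t-L)^+\le s_1<s_2\le t .
\]
The bound on the averages of $w$ shows that $Y\le C$, uniformly in $L$. If $t>L$, there is thus a time $s_1$ with $Y(s_1)\le C/L+C\delta_L$. If $t\le L$, then $Y(0)=0$. In both cases $Y(t)\le C/L+CL\delta_L$. On the other hand $Y(t)\ge c\int_{B_1}(v(t)-1/2)^+\ge c'>0$. This is a contradiction for large $L$.
\end{proof}

Iterating this lemma alone would bound $t$ by the sum of the diffusion times at all scales. To reach their $\ell^q$ norm, we remove initial mass at each step.

\begin{proof}[Proof of Proposition \ref{smooth}]
Suppose that $\int_{B_{r_0}(x_0)}v(t_0)>C_1M(r_0/R)^{N-1}$. We show that $t_0^q\le C\sup\V^R[v_0]$ if $C_1$ is large, with $C$ independent of $C_1$. Set $\kappa=(2-p)/2$ and $K=2L/(1-2^{-\kappa})$.

\emph{Step 1. A backward chain.} We construct initial data $\omega_0=v_0\ge\omega_1\ge\dots$, with solutions $v^j$, together with balls $B^j=B_{r_j}(x_j)$ and times $t_j>0$. Given these at stage $j$, set
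\[
m_j=\int_{B^j}v^j(t_j),\quad\mathcal H_j=\frac{r_jm_j}{|B^j|},\quad\theta_j=r_j^{2p-2}\mathcal H_j^{2-p},\quad B^j_*=B_{Kr_j}(x_j),
\]
\[
\eps_j=\min\Big\{1,\frac{m_j}{2\int_{B^j_*}\omega_j}\Big\},\qquad\omega_{j+1}=(1-\eps_j\chi_{B^j_*})\,\omega_j,
\]
with $\eps_j=1$ if the denominator vanishes. By the $L^1$ contraction, $B^j$ still has height at least $\mathcal H_j/2$ for $v^{j+1}$ at time $t_j$. If $t_j>L\theta_j$ or $\eps_j=1$, Lemma \ref{step} applied to $v^{j+1}$ provides
\[
B^{j+1}\subset B_{Lr_j}(x_j),\qquad t_j-L\theta_j\le t_{j+1}\le t_j,\qquad\mathcal H_{j+1}\ge2\mathcal H_j .
\]
Otherwise we stop. Since $\mathcal H_j\le\min\{r_j\|v_0\|_\infty,CMr_j^{1-N}\}$ is bounded, we stop at some stage $J$. Then $\eps_J<1$ and $t_0\le L\sum_{j\le J}\theta_j$. Moreover $\mathcal H_j\ge\mathcal H_0$ and $m_j\le M$ imply that $r_j\le R/(4K)$ for all $j$, if $C_1$ is large.

\emph{Step 2. A nested subchain.} Let $s_j=r_j\mathcal H_j^\kappa$, so that $\theta_j=s_j^{2p-2}\mathcal H_j^{(2-p)^2}$. Mark the index $J$. Going down from $J$, mark $j$ if $s_j\ge2s_l$, where $l$ is the smallest index marked so far. If $j$ is not marked, then $\theta_j\le C2^{-(l-j)(2-p)^2}\theta_l$. Hence
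\[
t_0\le C\sum_{j\text{ marked}}\theta_j .
\]
If $j$ is marked and $i>j$, then $s_i\le s_j$. So $r_i\le2^{-\kappa(i-j)}r_j$, and $|x_i-x_j|\le Kr_j/2$. If $i$ is marked as well, then $r_i\le r_j/2$, so that $B^i_*\subset B^j_*$. Thus the marked balls $B^j_*$ are nested, and they all contain $B^J_*$.

\emph{Step 3. Counting the removed mass.} Since $\eps_J<1$, the function $\omega_J$ does not vanish identically in $B^J_*$. Hence $\eps_j<1$ for every marked $j$. By the nesting,
\[
z_j:=\frac{m_j}{\int_{B^j_*}v_0}\le2\eps_j\prod_{i<j,\ i\text{ marked}}(1-\eps_i),\qquad\text{so that}\qquad\sum_{j\text{ marked}}z_j\le2 .
\]
Write $\theta_j=Cz_j^{2-p}\tau_j$, where $\tau_j=r_j^p\big(r_j^{-N}\int_{B^j_*}v_0\big)^{2-p}$. H\"older's inequality with exponents $1/(2-p)$ and $q$ gives $t_0^q\le C\sum_{j\text{ marked}}\tau_j^q$. For marked $j$ we have $B^j_*\subset B_{2Kr_j}(x_J)$, and the intervals $(2Kr_j,4Kr_j)\subset(0,R)$ are disjoint. The last sum is therefore at most $C\V^R[v_0](x_J)$.
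\end{proof}

\subsection{Sufficiency of (C)}

Let $\pi_n$ be the sum of $|u_{0,n}|\,dx$ and of the projection of $|f_n|+b_n+\rho_n+\eta_n$. The property in (C) is stable under sums, and it holds for equi-integrable sequences, by truncation. So it holds for $\{\pi_n\}$ whenever $\{\rho_n+\eta_n\}$ satisfies (C).

We shall use a consequence of Besicovitch's covering theorem. For finite measures $\lambda,\nu\ge0$ on $\R^N$ and $c>0$,
\begin{equation}\label{bes}
\lambda\big(\{x:\nu(B_r(x))>c\,\lambda(B_r(x))\text{ for some }r\}\big)\le C_N\,\nu(\R^N)/c .
\end{equation}
We first show that (C) is inherited by the time slices of the solutions.

\begin{lemma}\label{prop}
Assume {\rm(C)}, and let $\eps,\eps'>0$. There is $R>0$ such that, for all large $n$ and a.e.\ $\tau$, some Borel set $E$ satisfies
\[
\int_{\Omega\setminus E}|U_n(\tau)|\le\eps,\qquad\sup_x\V^R[\,|U_n(\tau)|\chi_E\,](x)\le\eps' .
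\]
\end{lemma}

\begin{proof}
Set
\[
m(x,r)=1+\sup_{s\ge r}\esssup_t\fint_{B_s(x)}|U_n(t)|,\qquad\Psi_{x,r}(y)=(1+|y-x|/r)^{-N-1}.
\]
Apply \eqref{cacc} with $\psi^p=\Psi_{x,r}$, $w=|U_n|/k$ and $k=m(x,r)/c_1$, where $c_1$ is a small constant. Split $\R^N$ into $B_r(x)$ and dyadic annuli. On each piece, of size $s$, the function $\psi$ is comparable to a constant, $|\nabla\psi|\le C\psi/s$, and the average of $w$ is at most $Cc_1$. By \eqref{sob}, the term containing $\nabla\psi$ is absorbed by the left-hand side, which is finite by \eqref{apriori}. We get $\esssup_t\int\Psi_{x,r}(|U_n(t)|-2k)^+\le C\int\Psi_{x,r}\,d\pi_n$. Hence, for every $\vartheta\in(0,1)$,
\begin{equation}\label{rec}
m(x,\vartheta r)\le C_2\,m(x,r)+C_2(\vartheta r)^{-N}\int\Psi_{x,r}\,d\pi_n,
\end{equation}
with $C_2$ independent of $\vartheta$. Fix $\vartheta$ such that $C_2\vartheta^p\le1/4$, and let $r_j=\vartheta^j$.

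Given $\delta>0$, write $\pi_n=\pi_n'+\pi_n''$, where $\pi_n''$ has mass at most $\delta$ for large $n$, and $\sup_n\|\W^R[\pi_n']\|_1\to0$ as $R\to0$. Let $E'$ be the set of those $x$ for which $\pi_n''(B_r(x))\le c_2\int_{B_r(x)}|U_n(\tau)|$ for all $r$. On $E'$ we have $r^{-N}\int\Psi_{x,r}\,d\pi_n''\le Cc_2\,m(x,r)$. Fixing $c_2$ small, we deduce from \eqref{rec} that
\[
r_{j+1}^pm(x,r_{j+1})\le\tfrac12r_j^pm(x,r_j)+CP_j(x)\quad(x\in E'),\qquad P_j(x):=r_j^{p-N}\int\Psi_{x,r_j}\,d\pi_n' .
\]
By \eqref{bes}, we can fix $\delta$ so that $\int_{\Omega\setminus E'}|U_n(\tau)|\le\eps/2$.

Let $\lambda=|U_n(\tau)|\chi_{E'}\,dx$. If $B_{r_j}(y)$ meets $E'$ at a point $x$, then $B_{r_j}(y)\subset B_{2r_j}(x)$, and $P_i(x)\le CP_i(y)$ for $i<j$. Iterating the last inequality, we get, for every $y$,
\[
r_j^{p-N}\lambda(B_{r_j}(y))\le C2^{-j}\chi_{\{\operatorname{dist}(y,\Omega)<1\}}+C\sum_{i<j}2^{i-j}P_i(y).
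\]
Put $d_j(\lambda)=\|r_j^{p-N}\lambda(B_{r_j}(\cdot))\|_q$. Since $\Psi_{0,r}\le Cr^{-N}\Psi_{0,r}*\chi_{B_r}$, we have $\|P_i\|_q\le Cd_i(\pi_n')$. Therefore
\[
d_j(\lambda)\le C2^{-j}+C\sum_{i<j}2^{i-j}d_i(\pi_n').
\]
For any measure, $\sum_{j\ge J}d_j^q$ lies between constant multiples of $\|\W^{r_J}\|_1$ and $\|\W^{r_{J-1}}\|_1$. The discrete Young inequality thus shows that $\|\W^R[\lambda]\|_1\to0$ as $R\to0$, uniformly in $n$ and $\tau$.

By Fubini's theorem, $\int\lambda(B_{2r}(y))^qdy\ge cr^N\int\lambda(B_r(x))^{q-1}d\lambda(x)$. Since $q(2-p)=q-1$, this gives $\int\V^{3R}[\lambda]\,d\lambda\le C\|\W^{6R}[\lambda]\|_1$. For $\eps''>0$, let $E=E'\cap\{\V^{3R}[\lambda]\le\eps''\}$. Then $\lambda(E'\setminus E)\le\eps/2$ for small $R$. Given $y$, choose $x\in E$ with $|x-y|\le2\operatorname{dist}(y,E)$, or arbitrarily close to $y$ if this distance vanishes. Comparing $B_r(y)\cap E$ with $B_{3r}(x)$ gives $\V^R[\chi_E\lambda](y)\le C\eps''$. It remains to take $\eps''=\eps'/C$.
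\end{proof}

\begin{proof}[Proof of the first part of Proposition \ref{L1}]
By Proposition \ref{comp} and symmetry, it suffices to show that $\{U_n^+\}$ is equi-integrable.

We first replace $A$ by an operator with $a=0$. On the set $O=\{2b_n<c_0|\nabla U_n|^p\}$, put $\xi_0=\nabla U_n/|\nabla U_n|$ and $\zeta_0=F_n/|\nabla U_n|^{p-1}$. By \eqref{str}, $\zeta_0\cdot\xi_0\ge c_0/2$ and $|\zeta_0|\le C$. Define on $O$
\[
\mathbb M=\frac{\zeta_0\otimes\zeta_0}{\zeta_0\cdot\xi_0}+\mathrm{Id}-\xi_0\otimes\xi_0,\qquad\tilde A(x,t,\xi)=\Big(\frac{\mathbb M\xi\cdot\xi}{\zeta_0\cdot\xi_0}\Big)^{(p-2)/2}\mathbb M\xi,
\]
and set $\tilde A(x,t,\xi)=|\xi|^{p-2}\xi$ outside $O$. The matrix $\mathbb M$ is symmetric, bounded and uniformly positive. So $\tilde A$ satisfies \eqref{A1} and \eqref{A2} with $a=0$, uniformly in $n$. On $O$ we have $\tilde A(x,t,\nabla U_n)=F_n$, and outside $O$ we have $|\nabla U_n|^p+|F_n|^{p'}\le Cb_n$. Consequently
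\begin{equation}\label{mono}
(F_n-\tilde A(x,t,\xi))\cdot(\nabla U_n-\xi)\ge-Cb_n\qquad\text{for all }\xi .
\end{equation}

Let $\eps,s>0$ be small, and apply Lemma \ref{prop} with $C_1\eps'<s^q$. Take $n$ large, and let $\tau\in(0,T-2s)$ be a Lebesgue point of $t\mapsto U_n(t)\in L^1(\Omega)$ at which that lemma holds. Let $v_0$ be a truncation of $U_n^+(\tau)\chi_E$, high enough that $\int(U_n(\tau)-v_0)^+\le2\eps$. Let $v$ be the solution for $\tilde A$ with $v(\tau)=v_0$, extended by $0$ for $t<\tau$. Apply Lemma \ref{shift} to $U_n-v$, with $S'(z)=T_1(z^+)$ and $\varphi=\varphi(t)$ supported in $\{t>\tau\}$. By \eqref{mono}, for a.e.\ $t\in(\tau,\tau+2s)$,
\begin{equation}\label{cmp}
\int_\Omega(U_n-v-1)^+(t)\le2\eps+C(|f_n|+b_n+\rho_n)(\Omega\times(\tau,\tau+2s)).
\end{equation}

By Proposition \ref{smooth}, for $t>\tau+s$ all balls have height at most $\mathcal H=CMR^{1-N}$ for $v$. So $T_k((v-k)^+)$ vanishes on half of every ball of radius $2\mathcal H/k$. By \eqref{sob} and the bound $\iint|\nabla T_{2k}(v)|^p\le CMk$,
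\[
|\{v>2k\}\cap\{t>\tau+s\}|\le C\mathcal H^pMk^{1-2p}.
\]
Hence $\iint_{\{t>\tau+s\}}(v-k)^+\le C(R)k^{2-2p}$. Integrate \eqref{cmp} over $t\in(\tau+s,\tau+2s)$ and $\tau\in(0,T-2s)$, and divide by $s$. Using \eqref{apriori} for the times outside $(2s,T-s)$, we obtain
\[
\limsup_{n\to\infty}\int_Q(U_n-k-1)^+\le C(R,s)k^{2-2p}+2T\eps+Cs .
\]
Let $k\to\infty$, and then $\eps,s\to0$.
\end{proof}

\subsection{Necessity of (C)}

Let $\mathbf M^R[\lambda](x)=\sup_{r<R}r^{p-N}\lambda(B_r(x))$, and let $\mathbf G_p$ be the Bessel kernel of order $p$. We use the Muckenhoupt--Wheeden and Wolff inequalities in the form
\begin{equation}\label{MW}
\|\W^R[\lambda]\|_1\le C\|\mathbf M^R[\lambda]\|_q^q,\qquad C^{-1}\|\W^1[\lambda]\|_1\le\|\mathbf G_p*\lambda\|_q^q\le C\|\W^1[\lambda]\|_1,
\end{equation}
with $C$ independent of $R$; see \cite[Section 3.6]{AH} and \cite[Theorem 2.3]{BVNV}.

\begin{proof}[Proof of the second part of Proposition \ref{L1}]
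Assume that $\{U_n\}$ is relatively compact in $L^1(Q)$ and that $\rho\perp\eta$. Let $\mathrm M$ be the uncentered maximal operator, and set
\[
G_n=1+\Big(\mathrm M\int_0^T|U_n|^\gamma dt\Big)^{1/\gamma},\qquad\phi_n=|u_{0,n}|+\int_0^T(|U_n|+|F_n|+|f_n|+b_n)\,dt .
\]
Both sequences are equi-integrable on bounded sets. For $G_n$, this holds because $\{\int_0^T|U_n|^\gamma dt\}$ is relatively compact in $L^{1/\gamma}$, where $\mathrm M$ is continuous.

Let $\bar\nu_n$ be the projection of $\rho_n+\eta_n$, and let $\delta>0$. Since $\rho\perp\eta$, there is $\chi\in C_c^\infty(Q)$, $|\chi|\le1$, such that the projection $\kappa_n$ of $(1-\chi)\rho_n+(1+\chi)\eta_n$ has mass at most $\delta$ for large $n$. Consider concentric balls $B_r\subset B_{2r}\subset B_{4r}$ with $r\le1$. Testing the equation of $U_n$ with $\chi$ times a cut-off of $B_r$ in $B_{2r}$, we find
\[
\bar\nu_n(B_r)\le\kappa_n(B_{2r})+C_\chi\int_{B_{2r}}\phi_n+\frac Cr\int_0^T\!\!\int_{B_{2r}}|F_n| .
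\]
For $y\in B_r$, take $k=G_n(y)$ and $w=1+|U_n|/k$. Then $\int_0^T\int_{B_{4r}}w^\gamma\le Cr^N$. By Young's inequality,
\[
|F_n|/r\le\eps\,\Sigma_k''(U_n)|F_n|^{p'}+C_\eps r^{-p}k^{p-1}w^\gamma .
\]
Combining this with \eqref{str} and \eqref{cacc}, we get
\[
\frac1r\int_0^T\!\!\int_{B_{2r}}|F_n|\le C\eps\,\pi_n(B_{4r})+C_\eps r^{N-p}G_n(y)^{p-1}.
\]
Fix $\eps$ small, and split $\phi_n$ into a bounded function and a function of small integral. We obtain measures $\kappa_n'$, of mass at most $2\delta$ for large $n$, such that
\[
\bar\nu_n(B_r)\le\tfrac124^{-N}\bar\nu_n(B_{4r})+\kappa_n'(B_{4r})+C_\delta r^{N-p}G_n(y)^{p-1}\qquad(y\in B_r,\ r\le1).
\]

Let $E_n$ be the set of those $x$ for which $\kappa_n'(B_r(x))\le\frac124^{-N}\bar\nu_n(B_r(x))$ for all $r$, and let $\lambda_n=\chi_{E_n}\bar\nu_n$. By \eqref{bes}, $(\bar\nu_n-\lambda_n)(\Omega)\le C_N\delta$ for large $n$. For balls centered in $E_n$, we iterate the last inequality until the radius exceeds $1$. This gives $\bar\nu_n(B_r)\le C_\delta r^{N-p}\inf_{B_r}G_n^{p-1}$. Hence, for $R\le1/2$,
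\[
\mathbf M^R[\lambda_n]^q\le C_\delta G_n\,\chi_{\{\operatorname{dist}(\cdot,\Omega)<1\}}.
\]
On the other hand, $\|\mathbf M^R[\lambda_n]\|_1\le CR^p$ by Fubini's theorem. Since $\{G_n\}$ is equi-integrable, it follows that $\sup_n\|\mathbf M^R[\lambda_n]\|_q\to0$ as $R\to0$. By \eqref{MW}, condition (C) holds.
\end{proof}

\section{Approximations of measures}\label{s5}

\begin{proof}[Proof of Corollary \ref{exist}]
Let $p\le p_*$; the exponent $1/(2-p)$ is conjugate to $q$. A finite measure vanishes on the sets of zero $C_{p,1/(2-p)}$-capacity if and only if it is the limit of a nondecreasing sequence of measures $\lambda$ with $\mathbf G_p*\lambda\in L^q$; see \cite{FP,BVNV}. By \eqref{MW} and dominated convergence, the capacity condition is thus equivalent to (C) for the constant sequence $|\mu|$. Its necessity follows from Theorem \ref{main}(iii), with $\rho_n=\mu^+$ and $\eta_n=\mu^-$.

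For existence, let $\rho_n,\eta_n\in C_c^\infty(Q)$ be mollifications, by product kernels, of the restrictions of $\mu^\pm$ to an exhausting sequence of compact sets. They converge narrowly to $\mu^\pm$. If $p>p_*$, condition (C) is automatic. If $p\le p_*$, it holds because mollification does not increase $\|\W^R[\lambda]\|_1$, by Jensen's inequality, and because (C) passes to smaller measures. The variational solutions with data $\rho_n-\eta_n$ and bounded initial values $u_{0,n}\to u_0$ are R-solutions. Theorem \ref{main}(i) concludes the proof.
\end{proof}

\begin{remark}\label{fail}\rm
Let $p\le p_*$. If $\lambda$ is carried by $m$ balls of radius $r<R\le1$, H\"older's inequality gives
\[
\|\W^R[\lambda]\|_1\ge c\,m^{1-q}\lambda(\R^N)^q\log(R/r).
\]
Hence every nonzero $\mu\ge0$ is the narrow limit of smooth functions $\mu_n\ge0$ which violate (C): approximate $\mu$ by finite sums of Dirac masses, and replace these by sufficiently narrow bumps. By Theorem \ref{main}(iii), stability fails for such a sequence.

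For example, let $\mu=\omega\otimes\delta_{t_0}$, where $\omega$ is the surface measure of a sphere in $\Omega$ and $0<t_0<T$. This measure is singular \cite[Theorem 2.15]{DPP}, so the approximation above is of the kind allowed in \cite{BVN}. Problem \eqref{pb} is solvable, because $\W^1[\omega]$ is bounded. Thus the conclusion of \cite[Theorem 1.1]{BVN} holds without a further condition on the data if and only if $p>2N/(N+1)$.
\end{remark}

\end{document}
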